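\documentclass[11pt,a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\Heis}{\mathbb{H}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Hm}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\db}{\mathrm{d}}
\DeclareMathOperator{\Lip}{Lip}
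\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\pr}{pr}

\title[Poincar\'e inequality and sub-Laplacian for rough submanifolds]
{Poincar\'e inequality and intrinsic sub-Laplacian for rough
submanifolds in a contact sub-Riemannian manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a compact topological submanifold of dimension $k\geq n+2$
in a contact sub-Riemannian manifold of dimension $2n+1$ supports a
Poincar\'e inequality if it is connected, linearly locally contractible
and Ahlfors regular with the least possible exponent $k+1$. This is a
sub-Riemannian counterpart of a theorem of Semmes, and it fails for
$k=n+1$. We deduce that such a submanifold has tangent groups almost
everywhere and carries an intrinsic sub-Laplacian with two-sided Gaussian
heat kernel bounds. Smooth submanifolds are covered whatever their
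characteristic set. For these, we show that the sub-Laplacian defined
away from characteristic points is always stochastically complete, that
it is essentially self-adjoint if $k\geq n+3$, and that for $k=n+2$ it is
essentially self-adjoint exactly when the characteristic set has zero
Newtonian capacity.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A submanifold of a contact sub-Riemannian manifold inherits a distribution
and a measure, and with them a sub-Laplacian. These objects degenerate at
the characteristic points, where the tangent space lies inside the contact
hyperplane. On a compact submanifold such points are often forced by the
topology, so any global analysis has to deal with them.

For surfaces in three-dimensional manifolds, Barilari, Boscain, Cannarsa
and Habermann~\cite{BBCH} show that the associated diffusion moves along
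the characteristic foliation, avoids elliptic characteristic points and
can reach hyperbolic ones. Self-adjointness in that setting is analysed by
Adami, Boscain, Prandi and Tessarolo~\cite{ABPT}. Barilari and
Habermann~\cite{BH} construct the intrinsic sub-Laplacian on hypersurfaces
of any dimension. They find that it is hypoelliptic off the characteristic
set once the ambient dimension is at least five, and they prove stochastic
completeness in three families of model cases by computing a radial
process. A general hypersurface has no radial process, and its
characteristic set can be a fractal.

The heat flow in such a singular situation is governed by the Poincar\'e
inequality. Where the induced distribution is smooth and bracket
generating, this inequality is due to Jerison~\cite{Jer}.
Montefalcone~\cite{Mon} obtains local inequalities for compactly supported
functions on hypersurfaces with bounded horizontal mean curvature. The
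closest sub-Riemannian result to ours is by Citti, Manfredini, Pinamonti
and Serra Cassano~\cite{CMPS}, who prove a Poincar\'e inequality on
intrinsic Lipschitz graphs of codimension one in the Heisenberg group
$\Heis^n$ for $n\geq2$. The induced length distance is compared with the
ambient distance by Antonelli and Le Donne~\cite{ALD} for such graphs, and
by Le Donne, Nalon, Paddeu and Verzellesi~\cite{LNPV} for
non-characteristic hypersurfaces in hypergenerated Carnot groups. Near a
characteristic point, even a smooth hypersurface is in general not an
intrinsic Lipschitz graph.

Metric geometry offers a criterion which needs no differentiable
structure. Semmes~\cite{Sem} proves a Poincar\'e inequality on metric
$k$-manifolds which are linearly locally contractible and Ahlfors
$k$-regular, see also Basso, Marti and Wenger~\cite{BMW}. It is essential
there that the Hausdorff dimension equals the topological dimension, as
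snowflaked metrics show. In a contact sub-Riemannian manifold of dimension
$2n+1$ this never happens for $k>n$, because by Gromov~\cite{Gro} a
topological submanifold of dimension $k>n$ has Hausdorff dimension at
least $k+1$.

We show that the conclusion of Semmes nevertheless holds for submanifolds
which attain Gromov's bound, in every dimension $k\geq n+2$. We use this
to construct the intrinsic sub-Laplacian without any smoothness and to
estimate its heat kernel. For smooth submanifolds, we then decide whether
the diffusion and the Schr\"odinger evolution require boundary conditions
at the characteristic set.

\medskip

Throughout, $(M,\D,g)$ is a connected contact sub-Riemannian manifold of
dimension $2n+1$. As in~\cite{BH}, we take $\D=\ker\omega$ for a global
one-form $\omega$, scaled so that
$(\db\omega)^n|_\D=n!\,\mathrm{vol}_g$. We write $d$ for the
Carnot--Carath\'eodory distance, $B(x,r)$ for its open balls and $\Hm^s$
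for its Hausdorff measures. Metric notions refer to $d$ unless stated
otherwise. A subset $S$ carries the restricted distance, and we put
$B_S(x,r)=S\cap B(x,r)$. For $f\colon S\to\R$, we set
\[
  \Lip f(x)=\limsup_{S\ni y\to x}\frac{|f(y)-f(x)|}{d(x,y)}\;.
\]

The local model is the Heisenberg group $\Heis^n=\R^{2n}\times\R$ with
identity $e=0$, dilations $\delta_r$, projection
$\pr\colon\Heis^n\to\R^{2n}$ and left-invariant contact form
\[
  \omega_0=\frac12\sum_{i=1}^n
  \left(w_{2i-1}\dd w_{2i}-w_{2i}\dd w_{2i-1}\right)-\db w_{2n+1}\;.
\]
A Darboux chart is a diffeomorphism between open subsets of $M$ and
$\Heis^n$ which takes $\D$ to $\ker\omega_0$. Such charts exist around
every point and are locally bi-Lipschitz. In a Darboux chart, we identify
$\D_x$ with $\R^{2n}$ by left translation.

\subsection{Poincar\'e inequality on rough submanifolds}
We work with the following class of submanifolds.

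\begin{definition}\label{defn:adm}
Let $S\subset M$ be a compact connected topological manifold without
boundary of dimension $k$, where $n+1\leq k\leq 2n$, and let $\mu$ be a
Borel measure on $S$. We call $(S,\mu)$ \emph{admissible} if there are
$A\geq1$ and $r_0>0$ such that, for all $x\in S$ and $0<r\leq r_0$,
\begin{enumerate}[label=(\roman*)]
\item the ball $B_S(x,r)$ is contractible inside $B_S(x,Ar)$,
\item we have $A^{-1}r^{k+1}\leq\mu(B_S(x,r))\leq Ar^{k+1}$.
\end{enumerate}
\end{definition}

Condition (i) is linear local contractibility, and (ii) is Ahlfors
regularity with exponent $k+1$. The latter makes $\mu$ comparable to
$\Hm^{k+1}$ on $S$. Our main result is the following, where $f_B$ denotes
the mean of $f$ over $B$ with respect to $\mu$.

\begin{theorem}\label{thm:PI}
Let $(S,\mu)$ be admissible of dimension $k\geq n+2$, and let
$p\in[1,\infty)$. There are $C,\lambda\geq1$ such that, for every ball
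$B=B_S(x,r)$ with $x\in S$ and every Lipschitz function $f\colon S\to\R$,
\begin{equation}\label{eq:PI}
  \int_B|f-f_B|^p\dd\mu\leq Cr^p\int_{B_S(x,\lambda r)}(\Lip f)^p\dd\mu\;.
\end{equation}
Moreover, any $x,y\in S$ are joined by a horizontal curve in $S$ of length
at most $Cd(x,y)$.
\end{theorem}

We do not assume that $S$ is a graph or that it is locally flat, and even
the existence of one non-constant horizontal curve in $S$ is part of the
conclusion. Both numerical conditions are sharp. The theorem fails for
smooth submanifolds of dimension $n+1$, see Example~\ref{ex:critical}, and
no exponent other than $k+1$ in (ii) is compatible with (i)
and~\eqref{eq:PI}, see Remark~\ref{rem:exponent}. The proof also gives a
Poincar\'e inequality on intrinsic Lipschitz graphs in $\Heis^n$ of every
codimension up to $n-1$, see Example~\ref{ex:graphs}.

The proof bounds from below the measure of any set $Z$ which separates two
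points in $S$. By duality in $S$ and then in the ambient space, we find an
ambient chain of dimension $2n+2-k$ which cannot be moved off $Z$. When
$k\geq n+2$, this dimension is at most $n$, so the chain can be replaced
by a random horizontal one. A random horizontal chain misses a set of
small measure with positive probability, and therefore $Z$ cannot be
small.

\subsection{Intrinsic sub-Laplacian and its heat kernel}
On a smooth submanifold, the sub-Laplacian is built from the distribution
$\D\cap TS$. An admissible submanifold has a measurable substitute.

\begin{theorem}\label{thm:tangent}
Let $(S,\mu)$ be admissible of dimension $k\geq n+2$. There is a
measurable family of subspaces $\F_x\subset\D_x$ of dimension $k-1$ such
that, in any Darboux chart and for $\mu$-almost every $x$ in that chart,
the sets $\delta_{1/r}(x^{-1}S)$ converge as $r\to0$, locally in the
Hausdorff sense, to the subgroup $\F_x\times\R$.
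\end{theorem}

For intrinsic Lipschitz graphs, the existence of tangent groups is the
Rademacher theorem of Vittone~\cite{Vit}, which also covers $k=n+1$. In
codimension one, rectifiability is derived from a quantitative separation
condition by F\"assler, Orponen and Rigot~\cite{FOR}.

For $f\in C^\infty(M)$, let $\nabla_Sf(x)$ be the vector in $\F_x$ with
$g(\nabla_Sf(x),v)=\db f(v)$ for all $v\in\F_x$, and set
\[
  \E(f)=\int_S|\nabla_Sf|^2\dd\mu\;.
\]

\begin{theorem}\label{thm:heat}
Let $(S,\mu)$ be admissible of dimension $k\geq n+2$. Then $\E(f)$ depends
only on $f|_S$, and $\E$ is closable in $L^2(S,\mu)$. The generator
$\Delta$ of its closure satisfies the scale-invariant parabolic Harnack
inequality. The semigroup $e^{t\Delta}$ has a kernel $p_t(x,y)$ which is
locally H\"older continuous on $(0,\infty)\times S\times S$, and there is
$C\geq1$ such that, for all $x,y\in S$ and $t\in(0,1]$,
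\begin{equation}\label{eq:gauss}
  \frac{1}{Ct^{(k+1)/2}}\exp\left(-\frac{Cd(x,y)^2}{t}\right)
  \leq p_t(x,y)\leq
  \frac{C}{t^{(k+1)/2}}\exp\left(-\frac{d(x,y)^2}{Ct}\right)\;.
\end{equation}
\end{theorem}

We call $\Delta$ the intrinsic sub-Laplacian of $(S,\mu)$.

\subsection{Smooth submanifolds and their characteristic points}
Let $S$ be a compact connected smooth submanifold without boundary. Extend
$g$ to a Riemannian metric $\overline g$ on $M$ by making the Reeb vector
field a unit normal to $\D$. Let $\overline d$ be the Riemannian distance
and $\sigma$ the Riemannian volume on $S$. We put
\begin{equation}\label{eq:mu}
  \zeta=\omega|_{TS}\;,\qquad W=|\zeta|_{\overline g}\;,\qquad
  C(S)=\{W=0\}\;,\qquad \mu=n!\,W\sigma\;.
\end{equation}
Thus $C(S)$ is the characteristic set. Let $\Delta_c$ be the operator
$\operatorname{div}_\mu\nabla_S$ with domain
$C_c^\infty(S\setminus C(S))$, where the gradient is taken along
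$\D\cap TS$. For a hypersurface, $W$ is the length of the horizontal part
of the Riemannian unit normal, so $\mu$ and $\Delta_c$ are the measure and
the operator of~\cite{BH}.

\begin{theorem}\label{thm:smooth}
Let $S$ be a compact connected smooth submanifold of dimension $k$ with
$n+2\leq k\leq2n$. Then $(S,\mu)$ is admissible and $\Delta$ is the
Friedrichs extension of $\Delta_c$. In particular, the minimal heat kernel
of $\Delta_c$ extends continuously across $C(S)$ and
satisfies~\eqref{eq:gauss}. The operator $\Delta_c$ is stochastically
complete, and the diffusion with generator $\frac12\Delta$ started from
any point of $S$ almost surely does not visit $C(S)$ at any positive time.
\end{theorem}

Theorem~\ref{thm:smooth} applies to every compact connected hypersurface
in ambient dimension at least five. The threshold for essential
self-adjointness lies one dimension of $S$ higher.

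\begin{theorem}\label{thm:esa}
Let $S$ be as in Theorem~\ref{thm:smooth}. If $k\geq n+3$, then $\Delta_c$
is essentially self-adjoint in $L^2(S,\mu)$. If $k=n+2$, then $\Delta_c$
is essentially self-adjoint if and only if
\begin{equation}\label{eq:cap}
  \iint\frac{\db\nu(x)\dd\nu(y)}{\overline d(x,y)^{n-1}}=\infty
  \quad\text{for every probability measure $\nu$ on $C(S)$}\;.
\end{equation}
\end{theorem}

For hypersurfaces, essential self-adjointness therefore always holds in
ambient dimension at least seven. In dimension five, the classical
comparison of capacity and Hausdorff measure shows that it holds if $C(S)$
has finite length and fails if $C(S)$ has Hausdorff dimension greater than
one, both measured with $\overline d$. In the latter case, the
Schr\"odinger equation needs a boundary condition on a set which the
diffusion never reaches.

\subsection*{Organisation of the article}
Section~\ref{sec:sep} contains the estimate for separating sets, which we
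prove for a class of Carnot groups. In Section~\ref{sec:rough}, we deduce
Theorems~\ref{thm:PI}, \ref{thm:tangent} and~\ref{thm:heat}.
Section~\ref{sec:smooth} treats smooth submanifolds. It contains the
proofs of Theorems~\ref{thm:smooth} and~\ref{thm:esa}, and it ends with
examples in $\Heis^2$.

\section{Separating sets in submanifolds of Carnot groups}
\label{sec:sep}

We first show that polyhedra of low dimension can be moved off sets of
small measure, and then that a separating set obstructs such a move. The
use of horizontal polyhedra to bound Hausdorff dimensions goes back to
Gromov~\cite{Gro}, and Young~\cite{You} uses horizontal triangulations for
filling problems. Our averaging is in the spirit of the Federer--Fleming
deformation theorem. The link between Poincar\'e inequalities and weighted
measures of separating sets is studied in general by Caputo and
Cavallucci~\cite{CC}.

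Let $\G$ be a Carnot group of topological dimension $N$ and homogeneous
dimension $Q$, with its Carnot--Carath\'eodory distance $d$. Haar measure
is bi-invariant, and we normalise it so that a ball of radius $r$ has
measure $r^Q$. We fix an integer $m$ with $0\leq m\leq N-2$ and put
\[
  s=Q-m-1\geq1\;.
\]
We assume that $\G$ is \emph{Lipschitz $m$-connected}. This means that, for
$0\leq j\leq m$, every Lipschitz map from the unit sphere of $\R^{j+1}$ to
$\G$ extends to the unit ball, with the Lipschitz constant growing by at
most a fixed factor. The Heisenberg group $\Heis^n$ is Lipschitz
$(n-1)$-connected, see Gromov~\cite{Gro} and Wenger and Young~\cite{WY}.
This is where the condition $k\geq n+2$ enters the proof of
Theorem~\ref{thm:PI}. We write $\Sigma_j$ for the standard $j$-simplex.

\begin{lemma}\label{lem:simplices}
There are a constant $L$ and, for $0\leq j\leq m+1$ and
$\mathbf p=(p_0,\dots,p_j)\in\G^{j+1}$, maps
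$F_{\mathbf p}\colon\Sigma_j\to\G$ with the following properties.
\begin{enumerate}[label=\textup{(\roman*)}]
\item The map $F_{\mathbf p}$ sends the $i$th vertex to $p_i$, and its
  restriction to any face is the map associated with the corresponding
  subtuple.
\item The Lipschitz constant of $F_{\mathbf p}$ is at most
  $L\diam\{p_0,\dots,p_j\}$.
\item For all $q\in\G$, we have $F_{(qp_0,\dots,qp_j)}=qF_{\mathbf p}$.
\item The assignment $\mathbf p\mapsto F_{\mathbf p}$ is Borel for the
  uniform topology.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on $j$, the case $j=0$ being clear. Let $j\geq1$ and
$D=\diam\{p_0,\dots,p_j\}$. If $D=0$, we take the constant map. Otherwise,
the maps already defined on the faces combine to a map
$b_{\mathbf p}\colon\partial\Sigma_j\to\G$ with Lipschitz constant at most
$L'D$, where $L'$ does not depend on $\mathbf p$.

Let $\mathcal A$ be the set of $L'$-Lipschitz maps $\partial\Sigma_j\to\G$
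which send the vertex $0$ to $e$. Let $\mathcal B$ be the set of
$L''$-Lipschitz maps $\Sigma_j\to\G$ whose restriction to the boundary lies
in $\mathcal A$. Both sets are compact by the Arzel\`a--Ascoli theorem. As
$j-1\leq m$, the restriction map $\mathcal B\to\mathcal A$ is onto for
$L''$ large enough. A continuous surjection between compact metric spaces
has a Borel right inverse~\cite[Theorem~6.9.7]{Bog}, which we call $E$.
The map
\[
  F_{\mathbf p}=p_0\,\delta_D\left(E\left(
  \delta_{1/D}\left(p_0^{-1}b_{\mathbf p}\right)\right)\right)
\]
then has the four properties.
\end{proof}

\begin{lemma}\label{lem:move}
For every $\eta\in(0,1]$, there is $c=c(\G,\eta)>0$ with the following
property. Let $\varrho\colon\G\to(0,\infty)$ be $1$-Lipschitz, and let
$Z\subset\G$ be compact with
\[
  \int_Z\varrho^{-s}\dd\Hm^s<c\;.
\]
Let $\K$ be a finite simplicial complex of dimension at most $m+1$, and
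let $h\colon\K\to\G$ be continuous. Then there is a continuous map
$h'\colon\K\to\G\setminus Z$ such that
$d(h(v),h'(v))\leq\eta\varrho(h(v))$ for all $v\in\K$.
\end{lemma}

\begin{proof}
In this proof, the constants $C_1,C_2,\dots$ depend only on $\G$. Let
$\theta\in(0,\frac1{64}]$ be a number to be fixed below. Choose a maximal
set $\mathcal N\subset\G$ for which the balls $B_a=B(a,\theta\varrho(a))$,
$a\in\mathcal N$, are disjoint. By maximality, every $p\in\G$ has a point
$a(p)\in\mathcal N$ with
$d(p,a(p))\leq\theta(\varrho(p)+\varrho(a(p)))$, and hence with
$d(p,a(p))\leq3\theta\varrho(p)$. Let $\xi_a$, $a\in\mathcal N$, be
independent random points, where $\xi_a$ is uniformly distributed in
$B_a$.

Subdivide $\K$ until $\diam h(\tau)\leq\theta\min_{h(\K)}\varrho$ for
every simplex $\tau$, and order the vertices. On a simplex $\tau$ with
vertices $v_0<\dots<v_j$, identified with $\Sigma_j$, we define
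\[
  h'|_\tau=F_{(\xi_{a_0},\dots,\xi_{a_j})}\;,
  \quad\text{where}\quad a_i=a(h(v_i))\;.
\]
The points $a_i$ need not be distinct. By
Lemma~\ref{lem:simplices}(i), this gives a continuous random map $h'$ on
$\K$. For $v\in\tau$, the triangle inequality yields
$d(h(v),a_i)\leq5\theta\varrho(h(v))$. Using
Lemma~\ref{lem:simplices}(ii), we find $C_1\geq8$ such that
\begin{equation}\label{eq:near}
  h'(\tau)\cup B_{a_0}\cup\dots\cup B_{a_j}\subset
  B\left(h(v),C_1\theta\varrho(h(v))\right)
  \quad\text{for all }v\in\tau\;.
\end{equation}
We fix $\theta=\eta/(8C_1)$, so that every realisation of $h'$ is as close
to $h$ as required.

We claim that, for $z\in\G$, $D=\theta\varrho(z)$ and $0<t\leq D$,
\begin{equation}\label{eq:hit}
  \mathbb P\left(h'(\K)\cap B(z,t)\neq\emptyset\right)
  \leq C_2\left(\frac tD\right)^s\;.
\end{equation}
Suppose that $h'(\tau)$ meets $B(z,t)$. On the ball in~\eqref{eq:near},
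the function $\varrho$ differs from $\varrho(h(v))$ by at most
$\varrho(h(v))/8$. It follows that each $B_{a_i}$ has radius between $D/2$
and $2D$ and lies in $B(z,4C_1D)$. Since the balls $B_a$ are disjoint, at
most $C_3$ tuples $(a_0,\dots,a_j)$ with $j\leq m+1$ have this property,
however many simplices $\K$ has. It thus suffices to bound the probability
that the simplex associated with one such tuple meets $B(z,t)$.

Let $b_0,\dots,b_l$ be the distinct entries of the tuple. Put
$q=\xi_{b_0}$ and $q_i=\xi_{b_0}^{-1}\xi_{b_i}$ for $1\leq i\leq l$. This
change of variables preserves Haar measure, so the law of
$(q,q_1,\dots,q_l)$ has density at most $(D/2)^{-Q(l+1)}$. Moreover,
$q_i\in B(e,8C_1D)$. By Lemma~\ref{lem:simplices}(iii), the image of the
simplex is $qF$ for a set $F$ which depends only on $q_1,\dots,q_l$. By
Lemma~\ref{lem:simplices}(ii), the set $F$ is covered by at most
$C_4(D/t)^{m+1}$ balls $B(p,t)$. If $qF$ meets $B(z,t)$, then
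$q\in B(z,2t)p^{-1}$ for one of the centres $p$, and each of these right
translates has measure $(2t)^Q$. By Lemma~\ref{lem:simplices}(iv), we may
apply Fubini's theorem, which bounds the probability by
\[
  \left(\frac D2\right)^{-Q(l+1)}(8C_1D)^{Ql}\,
  C_4\left(\frac Dt\right)^{m+1}(2t)^Q
  \leq C_5\left(\frac tD\right)^s\;.
\]
This proves~\eqref{eq:hit}.

Finally, we cover each of the finitely many non-empty sets
$Z_i=Z\cap\{2^i\leq\varrho<2^{i+1}\}$ by small balls centred on $Z_i$.
Summing~\eqref{eq:hit} and taking the infimum over such covers gives
\[
  \mathbb P\left(h'(\K)\cap Z\neq\emptyset\right)
  \leq C_6\theta^{-s}\sum_i2^{-is}\Hm^s(Z_i)
  \leq C_7\theta^{-s}\int_Z\varrho^{-s}\dd\Hm^s\;.
\]
With $c=\theta^s/C_7$, some realisation of $h'$ misses $Z$.
\end{proof}

For the rest of this section, $S\subset\G$ is a topological manifold
without boundary of dimension $k=N-m$. We fix distinct points $x,y\in S$
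and a number $\Lambda\geq1$, and we put
\[
  R=4\Lambda d(x,y)\quad\text{and}\quad\varrho(p)=d(p,\{x,y\})\;.
\]
We assume that there is a continuous map $\pi\colon\overline B(x,2R)\to S$
such that
\begin{equation}\label{eq:retract}
  d(\pi(p),p)\leq\Lambda\,d(p,S)
\end{equation}
for all $p$ in its domain. In particular, $\pi$ fixes the points of $S$.

\begin{proposition}\label{propn:sep}
Let $Z\subset(S\cap\overline B(x,R))\setminus\{x,y\}$ be a compact set
which meets every path from $x$ to $y$ in $S\cap B(x,R)$. Then, for a
constant $c=c(\G,\Lambda)>0$,
\[
  \int_Z\varrho^{-s}\dd\Hm^s\geq c\;.
\]
\end{proposition}

\begin{proof}
We use singular homology and \v Cech cohomology with coefficients in
$\mathbb Z/2\mathbb Z$. For compact sets $K'\subset K$ in a topological
manifold $X$ of dimension $l$, there is the duality isomorphism
\begin{equation}\label{eq:duality}
  \check H^i(K,K')\cong H_{l-i}(X\setminus K',X\setminus K)\;,
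\end{equation}
which commutes with the maps induced by inclusions of compact pairs, see
Dold~\cite[Sections~VIII.6 and~VIII.7]{Dol}. Put
$Z'=\{z\in Z:d(x,z)=R\}$ and $\eps=1/(8\Lambda)$, and consider the compact
sets
\[
  T=\bigcup_{z\in Z}\overline B(z,\eps\varrho(z))\;,\quad
  T'=\bigcup_{z\in Z'}\overline B(z,\eps\varrho(z))\;,\quad
  P=\pi(T)\;,\quad P'=\pi(T')\;.
\]
For $z\in Z$ and $p\in\overline B(z,\eps\varrho(z))$, it follows
from~\eqref{eq:retract} that
$d(\pi(p),z)\leq(\Lambda+1)\eps\varrho(z)\leq\varrho(z)/4$. Hence, $P$
contains neither $x$ nor $y$, and $P'$ does not meet $B(x,3R/4)$.

We first apply duality in $S$. Let $\gamma$ be the image under $\pi$ of a
geodesic of $\G$ from $x$ to $y$. By~\eqref{eq:retract}, it is a path in
$S\cap B(x,R/2)$, so it defines a class in
$H_1(S\setminus P',S\setminus P)$. With $U=S\cap B(x,R)$, excision gives
\[
  H_1(S\setminus Z',S\setminus Z)\cong H_1(U,U\setminus Z)\;.
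\]
The class of $\gamma$ in this group has boundary
$[x]+[y]\in H_0(U\setminus Z)$, which is non-zero by the assumption on
$Z$. By~\eqref{eq:duality}, the restriction map
$\check H^{k-1}(P,P')\to\check H^{k-1}(Z,Z')$ is therefore non-zero. The
inclusion of $(Z,Z')$ into $(P,P')$ factors as
\[
  (Z,Z')\hookrightarrow(T,T')\xrightarrow{\ \pi\ }(P,P')\;,
\]
so the restriction map $\check H^{k-1}(T,T')\to\check H^{k-1}(Z,Z')$ is
non-zero as well.

We next apply duality in $\G$. As $N-(k-1)=m+1$, the map
\[
  H_{m+1}(\G\setminus T',\G\setminus T)\to
  H_{m+1}(\G\setminus Z',\G\setminus Z)
\]
is non-zero. Take a relative cycle with non-zero image. Gluing its
singular simplices along their faces and subdividing, we obtain a finite
simplicial pair $(\K,\K')$ of dimension $m+1$ and a continuous map
$h\colon(\K,\K')\to(\G\setminus T',\G\setminus T)$ such that
\begin{equation}\label{eq:essential}
  h_*\colon H_{m+1}(\K,\K')\to H_{m+1}(\G\setminus Z',\G\setminus Z)
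  \quad\text{is non-zero}\;.
\end{equation}

Let $c$ be the constant of Lemma~\ref{lem:move} for $\eta=\eps/2$, and
suppose that the asserted inequality fails. The function
$\tilde\varrho=\max(\varrho,\min_Z\varrho)$ is positive and $1$-Lipschitz,
and it equals $\varrho$ on $Z$. Lemma~\ref{lem:move} applied with
$\tilde\varrho$ provides a map $h'\colon\K\to\G\setminus Z$. The homotopy
\[
  h_t(v)=h(v)\,\delta_t\left(h(v)^{-1}h'(v)\right)\;,\quad t\in[0,1]\;,
\]
joins $h$ to $h'$ and satisfies
$d(h(v),h_t(v))\leq\frac\eps2\tilde\varrho(h(v))$. If $h_t(v)=z\in Z$,
this gives $\tilde\varrho(h(v))\leq2\varrho(z)$, and therefore
$h(v)\in\overline B(z,\eps\varrho(z))$. Since $h(\K)$ misses $T'$ and
$h(\K')$ misses $T$, every $h_t$ maps $(\K,\K')$ into
$(\G\setminus Z',\G\setminus Z)$. But $h'$ takes all its values in
$\G\setminus Z$, so it induces the zero map in relative homology. This
contradicts~\eqref{eq:essential}.
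\end{proof}

Integrating over level sets turns this into a pointwise inequality.

\begin{proposition}\label{propn:pointwise}
Suppose in addition that $K=S\cap\overline B(x,R)$ is compact and that
$\int_K\varrho^{-s}\dd\Hm^{s+1}<\infty$. Then there is $C=C(\G,\Lambda)$
such that, for every Lipschitz function $f\colon S\to\R$,
\[
  |f(x)-f(y)|\leq C\int_K\varrho^{-s}\Lip f\dd\Hm^{s+1}\;.
\]
\end{proposition}

\begin{proof}
Fix $\eps>0$. For every $z\in K$, there are integers $i,j\geq1$ such that
$(i-1)\eps\leq\Lip f(z)<i\eps$ and $|f(z')-f(z)|\leq i\eps\,d(z,z')$ for
all $z'\in B_S(z,1/j)$. Sorting the points by $i$ and $j$ and cutting into
small pieces, we partition $K\setminus\{x,y\}$ into countably many Borel
sets $E_l$ such that $f|_{E_l}$ is $L_l$-Lipschitz and
\[
  L_l\leq\Lip f+\eps\;,\qquad\varrho_l\leq\varrho\leq2\varrho_l
  \qquad\text{on }E_l\;,
\]
for some numbers $L_l,\varrho_l>0$. For $t$ strictly between $f(x)$ and
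$f(y)$, Proposition~\ref{propn:sep} applies to $Z=K\cap f^{-1}(t)$. We
integrate in $t$ and use Eilenberg's inequality~\cite[2.10.25]{Fed}, which
bounds the upper integral of $t\mapsto\Hm^s(E_l\cap f^{-1}(t))$ by
$C'L_l\Hm^{s+1}(E_l)$ with $C'=C'(s)$. This yields
\[
  c\,|f(x)-f(y)|\leq C'\sum_l\varrho_l^{-s}L_l\Hm^{s+1}(E_l)
  \leq2^sC'\int_K\varrho^{-s}(\Lip f+\eps)\dd\Hm^{s+1}\;.
\]
Letting $\eps\to0$ completes the proof.
\end{proof}

\section{Poincar\'e inequality and heat kernel on admissible submanifolds}
\label{sec:rough}

We now transfer Proposition~\ref{propn:pointwise} to $M$ and derive the
Poincar\'e inequality, the tangent groups and the heat kernel bounds in
turn. In this section, $(S,\mu)$ is admissible of dimension $k\geq n+2$,
and constants may depend on $M$, $S$ and $\mu$. We cover $S$ by finitely
many bi-Lipschitz Darboux charts. Every sufficiently small ball centred
near $S$ lies in one of them, so $M$ is doubling at small scales near $S$.

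The retraction needed in Section~\ref{sec:sep} comes from a standard
construction, compare~\cite{Sem}, which we include for the reader's
convenience.

\begin{lemma}\label{lem:retract}
There are a neighbourhood $U$ of $S$ in $M$, a constant $\Lambda\geq1$ and
a continuous map $\pi\colon U\to S$ which satisfies~\eqref{eq:retract}.
\end{lemma}

\begin{proof}
Let $U=\{p\in M:d(p,S)<r_1\}$ with $r_1>0$ small. Choose a maximal family
of points $a_i\in U\setminus S$ for which the balls $B(a_i,t_i/10)$ with
$t_i=d(a_i,S)$ are disjoint. The balls $B_i=B(a_i,t_i/2)$ cover
$U\setminus S$. If $B_i$ meets $B_j$, then $t_i\leq3t_j$. By the doubling
property, each $B_i$ therefore meets at most $N_0$ others, for a constant
$N_0$. Thus, the nerve $\K$ of this cover is locally finite and has
dimension at most $N_0$. A subordinate partition of unity defines a
continuous map $\kappa\colon U\setminus S\to\K$.

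We construct $\psi\colon\K\to S$ over the skeleta so that each $j$-simplex
is mapped into $B_S(x_i,C_jt_i)$ for each of its vertices $i$, where
$x_i\in S$ is a point nearest to $a_i$. We start with $\psi(i)=x_i$. Once
$\psi$ is defined on the $j$-skeleton, it maps the boundary of a
$(j+1)$-simplex with vertex $i$ into $B_S(x_i,C_j't_i)$. By
Definition~\ref{defn:adm}(i), it extends over that simplex with values in
$B_S(x_i,AC_j't_i)$. There are at most $N_0$ steps, so all radii stay
below $r_0$ if $r_1$ is small enough.

The map $\pi=\psi\circ\kappa$ satisfies~\eqref{eq:retract} on
$U\setminus S$ because $t_i\leq2d(p,S)$ for $p\in B_i$. This estimate also
shows that $\pi$ extends continuously by the identity on $S$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:PI}]
We take $\G=\Heis^n$ and $m=2n+1-k$. Then $m\leq n-1$, so $\G$ is
Lipschitz $m$-connected, and $s=(2n+2)-m-1=k$. Summing
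Definition~\ref{defn:adm}(ii) over dyadic annuli gives
\begin{equation}\label{eq:kernel}
  \int_{B_S(x,r)}d(x,z)^{-k}\dd\mu(z)\leq Cr
  \quad\text{for all $x\in S$ and $r>0$}\;.
\end{equation}
A bi-Lipschitz chart changes $\Lambda$, $\Lip f$ and $\Hm^{k+1}$ only by
bounded factors. Hence, Lemma~\ref{lem:retract} and
Proposition~\ref{propn:pointwise} provide $r_2>0$ and $\lambda\geq1$ with
the following property. If $B=B_S(x_0,r)$ with $r\leq r_2$, then, for all
$x,y\in B$,
\[
  |f(x)-f(y)|\leq C\left(I(x)+I(y)\right)\;,\quad\text{where}\quad
  I(x)=\int_{B_S(x_0,\lambda r)}\frac{\Lip f(z)}{d(x,z)^k}\dd\mu(z)\;.
\]
We average over $y$ and apply Schur's test with~\eqref{eq:kernel} to
obtain
\[
  \|f-f_B\|_{L^p(B)}\leq2C\|I\|_{L^p(B)}
  \leq C'r\,\|\Lip f\|_{L^p(B_S(x_0,\lambda r))}\;.
\]
This is~\eqref{eq:PI} for $r\leq r_2$.

Cover $S$ by finitely many balls of radius $r_2$. As $S$ is connected, any
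two of them are joined by a chain in which consecutive balls overlap in a
set of positive measure. Comparing the means along these chains gives
$\|f-f_S\|_{L^p(S)}\leq C\|\Lip f\|_{L^p(S)}$. This implies~\eqref{eq:PI}
for $r>r_2$ once $\lambda r_2>\diam S$.

The space $(S,d,\mu)$ is complete and doubling. By Keith~\cite{Kei}, the
inequality~\eqref{eq:PI} for Lipschitz functions is then equivalent to the
Poincar\'e inequality for upper gradients, and it implies that any $x,y$
are joined in $S$ by a curve of length at most $Cd(x,y)$, see
also~\cite[Chapter~8]{HKST}. A curve of finite length parameterised by arc
length is horizontal.
\end{proof}

\begin{example}\label{ex:graphs}
Split $\Heis^n=\mathbb W\mathbb V$, where $\mathbb V$ is a horizontal
subgroup of dimension $m\leq n-1$ and $\mathbb W$ is a complementary
vertical subgroup. Write $p=p_{\mathbb W}p_{\mathbb V}$ and
$\|p\|=d(e,p)$, so that $\|p_{\mathbb W}\|\leq C\|p\|$ by homogeneity. An
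entire intrinsic Lipschitz graph is a set
$S=\{w\psi(w):w\in\mathbb W\}$, with $\psi\colon\mathbb W\to\mathbb V$
continuous, such that
$\|(b^{-1}a)_{\mathbb V}\|\leq L\|(b^{-1}a)_{\mathbb W}\|$ for all
$a,b\in S$. The map $\pi(p)=p_{\mathbb W}\psi(p_{\mathbb W})$ satisfies
$(b^{-1}\pi(p))_{\mathbb W}=(b^{-1}p)_{\mathbb W}$. Hence,
$d(b,\pi(p))\leq C(1+L)d(b,p)$ for all $b\in S$, which
gives~\eqref{eq:retract} on all of $\Heis^n$. By Franchi and
Serapioni~\cite{FS}, the measure $\Hm^{2n+2-m}$ on $S$ is Ahlfors regular.
The first paragraph of the preceding proof therefore gives~\eqref{eq:PI}
on $S$ for all radii.
\end{example}

To obtain tangent groups, we adapt the blow-up argument used by
Cheeger~\cite{Che} for subsets of Euclidean space. We need three facts
about a complete doubling space $S$ which satisfies~\eqref{eq:PI} with
$p=1$.
\begin{enumerate}[label=(\alph*)]
\item Up to a null set, $S$ is a countable union of Borel sets, each of
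  which comes with a Lipschitz map $\varphi\colon S\to\R^l$ such that
  every Lipschitz function $f$ satisfies
  $f(y)-f(x)=L_x(\varphi(y)-\varphi(x))+o(d(x,y))$ at almost every point
  $x$ of the set. Here $L_x$ is a unique linear map, which depends
  measurably on $x$. See~\cite[Theorem~4.38]{Che}.
\item At almost every such $x$, every sequence of rescalings of
  $(S,\varphi)$ by factors tending to infinity has a subsequence whose
  pointed Gromov--Hausdorff limit $\hat\varphi\colon Y\to\R^l$ is a metric
  submersion for a norm on $\R^l$. In particular, there is $C$ such that,
  for all $y\in Y$ and $u\in\R^l$, some $y'\in Y$ satisfies
  $\hat\varphi(y')=\hat\varphi(y)+u$ and $d(y,y')\leq C|u|$. See Cheeger,
  Kleiner and Schioppa~\cite[Theorem~1.11]{CKS}, and also
  David~\cite{Dav}.
\item On Lipschitz functions, $f\mapsto\|\Lip f\|_{L^2}$ is lower
  semicontinuous under convergence in $L^2$, because $\Lip f$ is the
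  minimal generalised upper gradient. See~\cite[Theorem~6.1]{Che}.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm:tangent}]
We work in a bi-Lipschitz Darboux chart. Let $x$ be a point at which (b)
holds and at which the components of $\pr$ are differentiable in the sense
of (a). Let $L_x\colon\R^l\to\R^{2n}$ be the differential of $\pr$, and
put $V=L_x(\R^l)$.

Let $r_j\to0$. After passing to a subsequence, the sets
$\delta_{1/r_j}(x^{-1}S)$ converge locally to a closed set
$Y\subset\Heis^n$ containing $e$, and the rescalings of
$\varphi-\varphi(x)$ converge to a map $\hat\varphi\colon Y\to\R^l$. We
may assume that $(Y,\hat\varphi)$ is bi-Lipschitz equivalent to a limit as
in (b), so that it has the lifting property stated there.
Differentiability at $x$ gives
\begin{equation}\label{eq:factor}
  \pr=L_x\circ\hat\varphi\quad\text{on }Y\;.
\end{equation}

Fix $y\in Y$ and $v=L_xu\in V$. Starting from $y$, we lift the increment
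$u/J$ successively $J$ times. As $J\to\infty$, the Arzel\`a--Ascoli
theorem yields a Lipschitz curve $\gamma\colon[0,1]\to Y$ with
$\gamma(0)=y$ and $\hat\varphi(\gamma(t))=\hat\varphi(y)+tu$. This curve
is horizontal, and $\pr(\gamma(t))=\pr(y)+tv$ by~\eqref{eq:factor}.
Uniqueness of horizontal lifts shows that $\gamma(1)=y\cdot(v,0)$. Thus,
$Y$ contains the subgroup generated by $V\times\{0\}$. This subgroup is
$V\times\{0\}$ if $\db\omega_0$ vanishes on $V$, and it is $V\times\R$
otherwise.

Conversely, by passing to the limit with the curves of
Theorem~\ref{thm:PI}, we can join $e$ to any point of $Y$ by a horizontal
curve in $Y$. Its projection lies in $V$ by~\eqref{eq:factor}, so the
curve stays in the above subgroup. Hence, $Y$ equals that subgroup. A weak
limit of the rescaled measures is Ahlfors regular with support $Y$, so $Y$
has Hausdorff dimension $k+1>n$. A subspace on which $\db\omega_0$
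vanishes has dimension at most $n$. It follows that $Y=V\times\R$ and
$\dim V+2=k+1$. As $V$ does not depend on the sequence $(r_j)$, the whole
family converges, and we set $\F_x=V$.

For $f\in C^\infty(M)$, the functions $(f(x\delta_r(\cdot))-f(x))/r$
converge locally uniformly to $\db f_x\circ\pr$. With respect to the
Heisenberg distance, $\Lip(f|_S)(x)$ is therefore the maximum of
$|\db f_x\circ\pr|$ on the unit sphere of $V\times\R$, which is the norm
of $\db f_x|_V$. Returning to $M$, we obtain
\begin{equation}\label{eq:lipgrad}
  C^{-1}|\nabla_Sf(x)|\leq\Lip(f|_S)(x)\leq C|\nabla_Sf(x)|
  \quad\text{for all }f\in C^\infty(M)\;,
\end{equation}
where $C$ depends only on the chart. In particular, $\F_x$ is the common
kernel in $\D_x$ of the differentials $\db f_x$ with $\Lip(f|_S)(x)=0$, so
it does not depend on the chart.
\end{proof}

\begin{remark}\label{rem:exponent}
Suppose that $(S,\mu)$ satisfies Definition~\ref{defn:adm} with some
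exponent $q$ in place of $k+1$, and that~\eqref{eq:PI} holds with $p=1$.
Gromov's bound gives $q\geq k+1$, and the above proof produces a tangent
group $V\times\R$ of topological dimension $q-1$. Rescalings of the
retraction from Lemma~\ref{lem:retract} map a closed ball of $V\times\R$
into $k$-manifolds with arbitrarily small fibres. By Alexandrov's
characterisation of dimension, this forces $q-1\leq k$, and hence $q=k+1$.
Thus, for $k\geq n+2$, the Poincar\'e inequality with $p=1$ holds if and
only if $q=k+1$.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:heat}]
By~\eqref{eq:lipgrad}, the gradient $\nabla_Sf$ depends almost everywhere
only on $f|_S$, and $\E(f)$ is comparable to $\|\Lip(f|_S)\|_{L^2}^2$.
Suppose that $(f_j)$ is Cauchy for $\E$ and tends to zero in $L^2$.
Fact~(c) gives
\[
  \E(f_j)\leq C\liminf_{i\to\infty}\E(f_j-f_i)\;,
\]
and the right-hand side tends to zero as $j\to\infty$. Hence, $\E$ is
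closable. By the chain rule and the density of $C^\infty(M)|_S$ in the
continuous functions on $S$, the closure is a regular strongly local
Dirichlet form with energy measure $|\nabla_Sf|^2\mu$,
see~\cite[Section~3.1]{FOT}. By~\eqref{eq:lipgrad} and density, the
inequality~\eqref{eq:PI} with $p=2$ holds on its whole domain with
$|\nabla_Sf|$ in place of $\Lip f$.

The intrinsic distance $\rho(x,y)$ of the form is the supremum of
$f(x)-f(y)$ over all continuous $f$ in the domain with $|\nabla_Sf|\leq1$.
For such $f$, the Poincar\'e inequality shows that the means over
$B_S(x,r)$ and $B_S(x,2r)$ differ by at most $Cr$. Summing over dyadic
radii around $x$ and around $y$ gives $\rho\leq Cd$. For the converse, let
$\chi$ be a smooth function supported in the unit ball of $\Heis^n$ with
$\chi(e)=1$. In a Darboux chart around $x$, consider
$f=r\chi(\delta_{1/r}(x^{-1}\,\cdot\,))$ with $r=c\,d(x,y)$, and extend it
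by zero. If the constant $c$ is small, then $f\in C^\infty(M)$,
$f(x)-f(y)=r$ and $|\nabla_Sf|\leq C$. Thus, $\rho$ and $d$ are
comparable.

We now apply the theorem of Sturm~\cite{Stu}. It concerns a regular
strongly local Dirichlet form whose intrinsic distance $\rho$ is complete
and induces the given topology, and for which the doubling property and
the weak $L^2$ Poincar\'e inequality hold on all $\rho$-balls. It asserts
the parabolic Harnack inequality, the local H\"older continuity of the
heat kernel, and upper and lower bounds of the form
$C^{\pm1}\mu(B_\rho(x,\sqrt t))^{-1}\exp(-C^{\mp1}\rho(x,y)^2/t)$. The
hypotheses hold because $\rho$ is comparable to $d$, and
Definition~\ref{defn:adm}(ii) turns these bounds into~\eqref{eq:gauss}.
\end{proof}

\section{Characteristic points of smooth submanifolds}
\label{sec:smooth}

In this section, $S$ is a compact connected smooth submanifold of
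dimension $k$ with $n+1\leq k\leq2n$, and we use the
notation~\eqref{eq:mu}. We check that $S$ is admissible, construct cut-off
functions near $C(S)$, and then prove Theorems~\ref{thm:smooth}
and~\ref{thm:esa}.

\subsection{Admissibility}
The key observation is that all Heisenberg rescalings of $S$ are uniformly
smooth in the Euclidean sense, however close the base point is to $C(S)$.
For hypersurfaces, Ahlfors regularity of the perimeter measure is known,
see Capogna and Garofalo~\cite{CG}.

\begin{lemma}\label{lem:adm}
The pair $(S,\mu)$ is admissible. At every $x\in S\setminus C(S)$, the
rescalings of $S$ in a Darboux chart converge to
$(\D_x\cap T_xS)\times\R$.
\end{lemma}

\begin{proof}
By compactness, we may work in a Darboux chart in which $S$ is the zero
set of a smooth submersion $u_0$ with values in $\R^m$, where $m=2n+1-k$,
and let $x$ range over a compact part of $S$. All bounds below are uniform
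in $x$. The map $u(w)=u_0(x\cdot w)$ has bounded second derivatives near
the origin. After composing $u$ with a matrix which is bounded together
with its inverse, we may assume that the Euclidean gradients of
$u_1,\dots,u_m$ at the origin are orthonormal and of the form
\[
  (a_1,b),\ (a_2,0),\ \dots,\ (a_m,0)\in\R^{2n}\times\R\;.
\]
The point $x$ is characteristic exactly when $a_1=0$. For small $r>0$, we
put $\beta=(|a_1|^2+r^2b^2)^{1/2}$, which satisfies $\beta\geq r$, and
\[
  U_1=\frac{u_1\circ\delta_r}{r\beta}\;,\qquad
  U_i=\frac{u_i\circ\delta_r}{r}\quad\text{for }2\leq i\leq m\;.
\]
The zero set of $U$ is $\delta_{1/r}(x^{-1}S)$. The gradients of the $U_i$
at the origin are $(a_1,rb)/\beta$ and $(a_2,0),\dots,(a_m,0)$, which are
again orthonormal. The second derivatives of $u\circ\delta_r$ are $O(r^2)$
on the Euclidean unit ball, so those of $U$ are bounded uniformly in $x$
and $r$. If $x$ is fixed with $a_1\neq0$, then $U_i$ converges locally in
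$C^1$ to $w\mapsto\langle a_i,\pr w\rangle/|a_i|$ as $r\to0$. This gives
the second assertion.

By the implicit function theorem, there is $\eps_0>0$, independent of $x$
and $r$, with the following property. Inside a rotated product of
Euclidean balls of radius $\eps_0$ in $\R^k$ and $\R^m$, the set
$\delta_{1/r}(x^{-1}S)$ is a graph $\Gamma$ over the first ball with
uniformly bounded $C^2$ norm. This product contains $B(e,c)$ and is
contained in $B(e,C)$ for uniform constants $c,C>0$. Since $\Gamma$ is
contractible, Definition~\ref{defn:adm}(i) follows.

In the chart, $\mu$ is comparable to the measure $\mu_0$ defined
by~\eqref{eq:mu} for the standard structure of $\Heis^n$. Off the
characteristic set, $W\sigma$ is the density given by the wedge product of
$\zeta$ with the volume element of $\ker\zeta$. Hence, $\mu_0$ is
invariant under left translations and homogeneous of degree $k+1$ under
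dilations. For Definition~\ref{defn:adm}(ii), it thus suffices to bound
$\mu_0(\Gamma)$ above and below. The upper bound follows from the $C^2$
bound. If $\mu_0(\Gamma_j)\to0$ for a sequence of such graphs, then a
subsequence converges in $C^1$ to a $k$-dimensional graph on which
$\omega_0$ vanishes. By Stokes' theorem, $\db\omega_0$ vanishes on it as
well, which is impossible for $k>n$.
\end{proof}

\begin{example}\label{ex:critical}
The subgroup $\{w_2=w_4=\dots=w_{2n}=0\}$ of $\Heis^n$ is abelian and has
dimension $n+1$. On it, the function $f=w_{2n+1}$ satisfies
$|f(x)-f(y)|\leq Cd(x,y)^2$, and so $\Lip f=0$. A compact connected smooth
submanifold of dimension $n+1$ which contains an open piece of this
subgroup is admissible by Lemma~\ref{lem:adm}, but it
violates~\eqref{eq:PI} on small balls.
\end{example}

\subsection{Stochastic completeness}
The next lemma rests on a rank estimate which is familiar from the study
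of the size of characteristic sets, see Balogh~\cite{Bal}. From now on,
Lipschitz continuity and norms of differentials refer to $\overline g$.

\begin{lemma}\label{lem:cutoff}
Let $a\in\{0,1\}$. Suppose either that $k\geq n+2+a$, or that $a=1$,
$k=n+2$ and~\eqref{eq:cap} holds. Then there are Lipschitz functions
$\eta_j\colon S\to[0,1]$ with compact support in $S\setminus C(S)$ such
that $\eta_j\to1$ almost everywhere and
\[
  \int_S|\db\eta_j|^2\,W^{-a}\dd\sigma\to0\;.
\]
\end{lemma}

\begin{proof}
Put $\ell=k-n\geq2$. At $x\in C(S)$, the space $T_xS$ has codimension
$2n-k$ in the symplectic space $\D_x$. Therefore, $\db\zeta_x$ has rank at
least $k-(2n-k)=2\ell$. In local coordinates, the matrix of $\db\zeta_x$
is the difference of the Jacobian of the coefficients of $\zeta$ and its
transpose, so this Jacobian has rank at least $\ell$. Using $\ell$ of the
coefficients as new coordinate functions, we obtain coordinates
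$(\xi,y)\in\R^n\times\R^\ell$ near $x$ in which
\begin{equation}\label{eq:Wlower}
  |y|\leq CW\;.
\end{equation}

Choose finitely many smooth functions $\theta_\alpha\geq0$, compactly
supported in such charts, whose sum is at most one and equals one near
$C(S)$. Put $K_\alpha=C(S)\cap\operatorname{supp}\theta_\alpha$, which
lies in $\{y=0\}$. It suffices to find Lipschitz functions $v_{\alpha,j}$
with values in $[0,1]$ which equal one near $K_\alpha$, tend to zero
almost everywhere and satisfy
\begin{equation}\label{eq:localcut}
  \int_{\operatorname{supp}\theta_\alpha}
  |\db v_{\alpha,j}|^2\,|y|^{-a}\dd\xi\dd y\to0\;.
\end{equation}
Indeed, $\eta_j=1-\sum_\alpha\theta_\alpha v_{\alpha,j}$ then has the
required properties by~\eqref{eq:Wlower}. The terms containing
$\db\theta_\alpha$ tend to zero by dominated convergence, as $|y|^{-a}$ is
locally integrable.

If $\ell\geq2+a$, let $v_{\alpha,j}$ be one for $|y|\leq j^{-2}$, zero for
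$|y|\geq j^{-1}$ and affine in $\log|y|$ in between. The integral
in~\eqref{eq:localcut} is at most
\[
  \frac{C}{(\log j)^2}\int_{j^{-2}}^{j^{-1}}t^{\ell-3-a}\dd t
  \leq\frac{C}{\log j}\;.
\]

In the remaining case, we have $\ell=2$ and $a=1$. We regard $K_\alpha$ as
a subset of $\R^n\times\{0\}\subset\R^{n+1}$, where $n+1\geq3$.
By~\eqref{eq:cap}, it has zero Newtonian capacity. Hence, there are
$\psi_j\in C_c^\infty(\R^{n+1})$ with values in $[0,1]$ which equal one
near $K_\alpha$ and satisfy $\int|\db\psi_j|^2\to0$. By the Sobolev
inequality, we may assume that $\psi_j\to0$ almost everywhere. For
$v_{\alpha,j}(\xi,y)=\psi_j(\xi,|y|)$, the Jacobian of polar coordinates
in $y\in\R^2$ cancels the weight $|y|^{-1}$. The integral
in~\eqref{eq:localcut} is thus at most $C\int|\db\psi_j|^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:smooth}]
By Lemma~\ref{lem:adm} and since $\mu(C(S))=0$, Theorem~\ref{thm:heat}
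applies with $\F=\D\cap TS$. Let $\eta_j$ be given by
Lemma~\ref{lem:cutoff} with $a=0$, and let $f\in C^\infty(S)$. By
mollification, $\eta_jf$ lies in the closure of
$C_c^\infty(S\setminus C(S))$ for the form norm. As $W$ is bounded, we
have $\eta_jf\to f$ in that norm. Hence, $C_c^\infty(S\setminus C(S))$ is
a core for $\E$, and $\Delta$ is the Friedrichs extension of $\Delta_c$.
Its semigroup is the minimal heat semigroup of $\Delta_c$. From $\E(1)=0$
and the continuity of the kernel, we obtain $\int_Sp_t(x,y)\dd\mu(y)=1$
for all $x\in S$ and $t>0$, which is stochastic completeness.

The functions $1-\eta_j$ equal one near $C(S)$ and tend to zero in the
form norm, so $C(S)$ has zero capacity for $\E$. The diffusion has the
transition density $p_{t/2}(x,\cdot)$ for every starting point $x\in S$.
For such a process, a set of zero capacity is almost surely not visited at
positive times, whatever the starting point,
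see~\cite[Theorems~4.1.2 and~4.2.1]{FOT}.
\end{proof}

\subsection{Essential self-adjointness}
The operator $\Delta_c$ is symmetric and non-positive. It is therefore
essentially self-adjoint if and only if zero is the only real
$h\in L^2(S,\mu)$ which solves
\begin{equation}\label{eq:defect}
  \operatorname{div}_\mu\nabla_Sh=h
  \quad\text{in the sense of distributions on }S\setminus C(S)\;.
\end{equation}
We exclude non-zero solutions by the method of Kato~\cite{Kat}, and we
construct them from the Gaussian upper bound.

\begin{proof}[Proof of Theorem~\ref{thm:esa}]
Suppose first that $k\geq n+3$, or that $k=n+2$ and~\eqref{eq:cap} holds.
Let $h\in L^2(S,\mu)$ solve~\eqref{eq:defect}. On $S\setminus C(S)$, the
distribution $\ker\zeta$ has corank one and rank $k-1>n$. Thus, $\db\zeta$
does not vanish on it at any point, and it is bracket generating. By
H\"ormander's theorem~\cite{Hor}, the function $h$ is smooth on
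$S\setminus C(S)$.

For a Lipschitz function $\phi$ with compact support in $S\setminus C(S)$,
testing~\eqref{eq:defect} with $\phi^2h$ gives
\[
  \int_S\phi^2|\nabla_Sh|^2\dd\mu\leq4\int_Sh^2|\nabla_S\phi|^2\dd\mu\;.
\]
Since $W$ is Lipschitz, we can take $\phi=\max(W-\eps,0)$ and let
$\eps\to0$ to see that $W|\nabla_Sh|\in L^2(S,\mu)$. Next, the function
$H=(1+h^2)^{1/2}$ satisfies
\[
  \operatorname{div}_\mu\nabla_SH
  =\frac{h^2}{H}+\frac{|\nabla_Sh|^2}{H^3}\geq\frac{h^2}{H}
  \quad\text{and}\quad|\nabla_SH|\leq|\nabla_Sh|\;.
\]
With $\eta_j$ given by Lemma~\ref{lem:cutoff} for $a=1$, it follows that
\[
  \int_S\eta_j\frac{h^2}{H}\dd\mu
  \leq\int_S|\db\eta_j|\,|\nabla_Sh|\dd\mu
  \leq\left\|W\nabla_Sh\right\|_{L^2}
  \left(n!\int_S|\db\eta_j|^2\,W^{-1}\dd\sigma\right)^{1/2}\to0\;.
\]
By Fatou's lemma, $h=0$, so $\Delta_c$ is essentially self-adjoint.

Suppose now that $k=n+2$ and that the integral in~\eqref{eq:cap} is finite
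for a probability measure $\nu$ on $C(S)$. We define
\[
  G(x,y)=\int_0^\infty e^{-t}p_t(x,y)\dd t
  \quad\text{and}\quad
  h(x)=\int G(x,y)\dd\nu(y)\;.
\]
Then $\int_Sh\dd\mu=1$, so $h\neq0$. For $t\leq1$, we use~\eqref{eq:gauss}
with $k+1=n+3$, and for $t\geq1$ the kernel is bounded by the semigroup
property. As $n\geq2$ and $d\geq\overline d$, we obtain
\[
  \int_Sh^2\dd\mu
  =\iint\int_0^\infty te^{-t}p_t(x,y)\dd t\dd\nu(x)\dd\nu(y)
  \leq C\iint\frac{\db\nu(x)\dd\nu(y)}{\overline d(x,y)^{n-1}}<\infty\;.
\]
Let $\psi\in C_c^\infty(S\setminus C(S))$. The function
$y\mapsto\int_SG(x,y)(\psi-\Delta_c\psi)(x)\dd\mu(x)$ is continuous. It
equals $\psi$ almost everywhere, because $G$ is the kernel of
$(1-\Delta)^{-1}$, and hence everywhere. Therefore,
\[
  \int_Sh\,(\psi-\Delta_c\psi)\dd\mu=\int\psi\dd\nu=0\;.
\]
Thus, $h$ is a non-zero solution of~\eqref{eq:defect} in $L^2(S,\mu)$, and
$\Delta_c$ is not essentially self-adjoint.
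\end{proof}

We end with two examples in $\Heis^2$. The first shows that
condition~\eqref{eq:cap} can fail, and the second that solutions need not
be Lipschitz at a characteristic point.

\begin{example}
Let $K\subset\R^2$ be compact, and let $\phi\geq0$ be a smooth function of
$(w_1,w_3)$ with zero set $K$. On the hypersurface
\[
  w_5=\frac12(w_1w_2+w_3w_4)+w_2\,\phi(w_1,w_3)\;,
\]
we have $\zeta=-w_2\dd w_1-w_4\dd w_3-w_2\dd\phi-\phi\dd w_2$. Since
$\db\phi$ vanishes on $K$, the characteristic set is
$\{(w_1,w_3)\in K,\ w_2=w_4=0\}$, which is a copy of $K$. Suppose that $K$
has Hausdorff dimension greater than one. On any compact connected
hypersurface which contains a neighbourhood of this set in the above
graph, $\Delta_c$ is then stochastically complete but not essentially
self-adjoint.
\end{example}

\begin{example}
On the model hyperplane $\{w_5=0\}$, the expression obtained in~\cite{BH}
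reads in polar coordinates
\[
  \operatorname{div}_\mu\nabla_S
  =\frac{\partial^2}{\partial r^2}+\frac4r\frac{\partial}{\partial r}
  +\frac{1}{r^2}\Delta_{S^3}\;.
\]
Here, $\Delta_{S^3}$ is the sub-Laplacian of the unit sphere, which acts
on linear functions as multiplication by $-2$. The function
$r^{\alpha-1}w_1$ is therefore harmonic away from the origin if
$\alpha^2+3\alpha=2$, in particular for
$\alpha=(\sqrt{17}-3)/2\in(0,1)$. It is bounded and has finite energy near
the origin, so the cut-off functions of Lemma~\ref{lem:cutoff} show that
it is a weak solution across the origin. On the positive $w_1$-axis, which
is a horizontal line, it equals $w_1^\alpha$. Hence, the H\"older
continuity of solutions given by the Harnack inequality cannot be improved
to Lipschitz continuity, either for $d$ or for $\overline d$.
\end{example}

\end{document}
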